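# Non-uniqueness of weak solutions for compressible media: a cascade of drops without inertia or force

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bresch and Jabin proved that the compressible Brinkman system has a global weak solution for every density of finite energy and a large class of pressure laws. We show that these solutions are not unique, even without a source term. For every adiabatic exponent and every $s<d/2$, there is a law in their class for which any smooth positive density is arbitrarily close in $H^s$ to a datum with a continuum of solutions. For exponents close to one, uniqueness also fails for a strictly increasing law. All the solutions are free of vacuum, have bounded density for positive times, and satisfy the energy equality. The first construction extends to the compressible Navier–Stokes equations with any smooth initial velocity.

## 1. Introduction

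A slow compressible medium, such as a tissue or a fluid in a porous rock, can be described by a transported density and a velocity obeying Brinkman's law:
$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad -\mu\Delta u+\alpha u+\nabla P(\rho)=0. \tag{1}
$$
Weak solutions for monotone laws go back to Lions [3]. Bresch and Jabin [1] removed the monotonicity, using the compactness method they developed for the Navier–Stokes equations in [2].

This paper asks whether the initial density determines the solution. The system is a gradient flow with no inertia, and for $\alpha=0$ Szlenk [4] proved uniqueness for bounded densities and general laws. To our knowledge the question was open for finite energy data. We show that the answer is negative.

Non-uniqueness is known for several models with inertia. For the planar Euler equations it was proved with a force by Vishik [6], and without one in [7, 8, 9]. The closest of these to our work are the papers of Hou, Qin, Song and Zhang [7] and of Coiculescu [8]. There, as here, a difference is passed from smaller to larger scales and the proof ends by compactness. For the unforced compressible Navier–Stokes equations, Huang and Zhou [10] obtain non-unique distributional solutions by convex integration, and Do and Khai [11] obtain non-unique finite energy solutions in dimension three.

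Our mechanism uses neither inertia nor vorticity. It relies on expanding patches, whose convergence to balls was studied by Bertozzi, Laurent and Léger [5].

## 2. Equations and main result

We work on $\mathbb T^d$, $d\ge2$, with $\mu>0$ and $\alpha\ge0$. If $\alpha=0$ we impose $\int u=0$. The laws we use are smooth on $(0,\infty)$ and satisfy, for some $\gamma>1$,
$$
C^{-1}\rho^\gamma\le P(\rho)\le C\rho^\gamma,\qquad |P'(\rho)|\le C\rho^{\gamma-1}. \tag{2}
$$
They therefore belong to the class of [1]. Put $H(\rho)=\rho\int_0^\rho P(r)r^{-2}dr$.

We call a weak solution of (1) *regular* if, on every bounded time interval,
$$
\rho\in C_tL^\gamma_x\cap L^{2\gamma}_{t,x},\qquad u\in L^2_tH^1_x,\qquad 0<c\le\rho(t,x)\le Ct^{-1/\gamma},
$$
and if for all $t$
$$
\int H(\rho(t))+\int_0^t\!\!\int(\mu|\nabla u|^2+\alpha|u|^2)=\int H(\rho_0).
$$

**Theorem 1.**

**(i)** *Let $\gamma>1$ and $s<d/2$. There is a law $P$ satisfying (2) with the following property. For every smooth $\bar\rho>0$ there is a density $\rho_0$, smooth outside one point and arbitrarily close to $\bar\rho$ in $H^s\cap L^\gamma$, from which a continuum of global regular solutions of (1) start.*

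**(ii)** *There is $\gamma_0(d)>1$ such that, for $1<\gamma<\gamma_0$, some law satisfying (2) and*
$$
P'(\rho)\ge C^{-1}\rho^{\gamma-1} \tag{3}
$$
*has the following property. For every smooth $\bar\rho>0$ there is a density $\rho_0$, arbitrarily close to $\bar\rho$ in $L^\gamma$, from which a continuum of global regular solutions of (1) start.*

*In both cases each solution is a limit of smooth solutions whose data converge to $\rho_0$ in $L^\gamma$.*

*Remark 1.* For $s>d/2$ the datum is bounded, which is the setting of [4]. Since $H^s\subset L^p$ for $s$ close to $d/2$, part (i) shows that $L^\infty$ cannot be replaced there by any $L^p$ with $p<\infty$.

*Remark 2.* The laws are constructed in the proof, and $P(\rho)/\rho^\gamma$ is periodic in $\log\rho$. We do not settle uniqueness for (1) with $P=\rho^\gamma$, or with increasing laws and large $\gamma$.

## 3. Sketch of the method and tools

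A small region of high pressure expands into a round drop. When the drop reaches radius one, it has displaced its surroundings by
$$
\Phi(x)=\frac{x}{|x|}(1+|x|^d)^{1/d}.
$$
We choose the law so that the initial density of a particle acts as a timer. The datum contains infinitely many seeds accumulating at the origin. They act from the smallest to the largest, and each one passes a sign to the next. There is no first seed, so the datum does not determine the sign.

Let $\omega=|B_1|$ and $K(x)=x/(d\omega|x|^d)$. Splitting the convolution into near and far parts gives
$$
\|K*g\|_\infty\le C\|g\|_\infty^{1-1/d}\|g\|_1^{1/d},\qquad
|K*g(x)-K*g(y)|\le C\|g\|_\infty\, r\log(1+\ell/r), \tag{4}
$$
whenever $|x-y|\le r$ and $|\{g\ne0\}|\le\ell^d$. The same bounds hold for the periodic kernel $\mathcal K$ of $\nabla\Delta^{-1}$, and $\mathcal K-K$ is smooth on $B_{1/2}$.

### 3.1. The density as a clock

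Fix $L\ge4$ and put $\tau_j=L^{-\gamma j}$ for $j\in\mathbb Z$. A *profile* is a smooth function $f>0$ on $(0,\infty)$ with
$$
f(L^{-\gamma}\sigma)=L^\gamma f(\sigma),\qquad \int_{\tau_1}^{\tau_0}f=\log L.
$$
Set $F(\sigma)=\exp(-\int_{1/2}^\sigma f)$, $\Theta=F^{-1}$ and $q=f\circ\Theta$. Then
$$
F(L^{-\gamma}\sigma)=LF(\sigma),\qquad L^{-1}\le(2\sigma)^{1/\gamma}F(\sigma)\le L,\qquad q(L\rho)=L^\gamma q(\rho).
$$
Thus positive multiples of $q$ satisfy (2), and also (3) if $f'<0$. We call $\Theta(\rho)$ the *clock* of a particle.

A *controlled flow* on $[0,T_*]$ consists of a velocity $u$, its flow of homeomorphisms $X$, and a density $\rho(t)=X(t)_\#\rho_0$ bounded between positive constants. We require $\dot\rho=-\rho\operatorname{div}u$ along almost every trajectory, and
$$
\operatorname{div}u=q(\rho)+\frac{G}{\nu(\rho)},\qquad \|m\|_{L^{p_1}(0,T_*)}\le A,\qquad
m:=\|u\|_\infty+\|G\|_{C^{1/4}}+\|\operatorname{curl}u\|_\infty. \tag{5}
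$$
Here $p_1>1$, and $\nu$ is smooth and bounded between positive constants. Put $M(t)=\int_0^tm\le At^{1-1/p_1}$.

Since $\Theta'=-1/(\rho q)$ and $1/q\le C\Theta$, the clock satisfies $\dot\Theta=1+O(m\Theta)$. Hence
$$
\Theta(\rho(t,X(t,a)))=\big(\Theta(\rho_0(a))+t\big)e^{O(M(t))}. \tag{6}
$$
The Jacobian of $X$ is $\rho_0/\rho(t,X)$. It follows that
$$
c\le\rho(t,X(t,a))\le C\min\big(\rho_0(a),t^{-1/\gamma}\big),\qquad \|\rho(t)\|_p\le C\|\rho_0\|_p, \tag{7}
$$
with constants depending on $\rho_0$ only through $A$ and $\inf\rho_0$.

### 3.2. A moving frame

Our data will equal $\bar\rho$ outside a small set $\mathcal D$ near $0$. We lift the flow to $\mathbb R^d$, select a main source $S(t,x)\ge0$, and put $w=u-K*S$. Let $z$ be any solution of $\dot z=w(t,z)$, $z(0)=0$. Define
$$
Y=X-z,\qquad U(t,y)=(K*S)(t,y+z(t)).
$$
Write $\operatorname{osc}_rw$ for the supremum of $|w(x)-w(y)|$ over $x,y\in B_{1/8}$ with $|x-y|\le r$. Then
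$$
|\dot Y-U(t,Y)|\le\operatorname{osc}_{|Y|}w.
$$
The Helmholtz decomposition, (4), (5) and (7) give
$$
\operatorname{osc}_rw\le\operatorname{osc}_r\,\mathcal K*\big(q(\rho)1_{X(t,\mathcal D)}-S\big)+C(1+m)\,r\log(1+1/r)+Cr\|S\|_1. \tag{8}
$$

Both constructions have an index $j_0$, chosen last. As $j_0\to\infty$, the diameter of $\mathcal D$, the time horizon, $\int\|S\|_1dt$ and $\int\|K*S\|_\infty dt$ tend to zero, while $A$ stays fixed. All relevant points therefore remain in $B_{1/8}$.

We will integrate (8) over $[0,\tau_j]$, with $j\ge j_0$ and $\log(1/r)=O(j)$. The last two terms then contribute $o(1)r$ as $j_0\to\infty$, uniformly in $j$. We call them the *remainder*.

### 3.3. Three lemmas on drops

Let $V(t)=\omega r_t^d$ be $C^1$ and increasing on $[t_0,t_1]$. Let $\pi_t\le(1+\epsilon)/V(t)$ be probability densities, with $\epsilon\le1$, and let $U=V'K*\pi_t$. The *defect* of a path $y$ on a time interval is $\int|\dot y-U(t,y)|\,dt$.

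Assume that $\pi_t$ is the law at time $t$ of a random path starting in $B(c,\ell)$. Denote by $\bar U$ the field obtained when $\pi_t$ is replaced by $\bar\pi_t=1_{B(c,r_t)}/V$. Inside that ball, $\bar U(y)=r_t'(y-c)/r_t$.

**Lemma 1.** *One has $\|U(t)\|_\infty\le Cr_t'$. Suppose the random path has defect at most $\delta$ on $[t_0,t]$, and put $\eta=\epsilon+(\ell+\delta)/r_t$. Then $\pi_t$ is supported in $B(c,\ell+\delta+Cr_t)$, and*
$$
\|\pi_t-\bar\pi_t\|_1\le C\eta^{1/2},\qquad \|U(t)-\bar U(t)\|_\infty\le Cr_t'\,\eta^{1/(2d)}.
$$

**Lemma 2.** *For $0<h<1$ there are $\eta(h)>0$ and a modulus of continuity $\varpi_h$ with the following property. Suppose that $\epsilon$, $\ell$, $r_{t_0}$, $|r_{t_1}-1|$ and the defect of the random path are at most $\eta(h)$. Let $y,\tilde y$ be paths of defect at most $\delta\le\eta(h)$, starting outside $B(c,h/2)$. Then*
$$
|y(t_1)-c-\Phi(y(t_0)-c)|\le h,\qquad |y-\tilde y|(t_1)\le\varpi_h\big(|y-\tilde y|(t_0)+2\delta\big).
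$$

For a bounded set $\Omega$, the *patch flow* $Z_t$ solves $\dot Z_t=(K*1_{Z_t\Omega})(Z_t)$, $Z_0=\mathrm{id}$. It exists for all $t\ge0$ and multiplies volumes in $\Omega$ by $e^t$. Up to a change of time, it is the spreading patch solution of [5].

**Lemma 3.** *(a) Let $\Omega_n$ be uniformly bounded sets with $1_{\Omega_n}\to1_\Omega$ in $L^1$. Let $Z^n_t$, $0\le t\le t_1$, be a flow of homeomorphisms of the field $K*1_{Z_t^n\Omega_n}+w_n$, where $w_n\to0$ in $L^1_tL^\infty_{loc}$. Suppose its Jacobian on $\Omega_n$ is $e^t(1+o(1))$ uniformly. Then $Z^n\to Z$ locally uniformly.*

*(b) If $\Omega=\{\sum x_i^2/a_i^2<1\}$, then $Z_t$ is linear and diagonal on $\Omega$. With $\omega r_t^d=e^t|\Omega|$, one has $Z_t(x)/r_t\to(x_i/a_i)_i$ on $\Omega$ as $t\to\infty$.*

These lemmas are proved in the Appendix.

## 4. Proof of Theorem 1

The proof has three parts:

- estimates for smooth solutions;
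- compactness, which yields a criterion for non-uniqueness;
- construction of the approximate data, first for (i) and then for (ii).

Throughout this section $P=\mu q$.

### 4.1. Energy estimates and control of the unknowns

Consider a smooth solution with positive density. The energy equality bounds $\|P\|_{L^\infty_tL^1_x}$ and $\|u\|_{L^2_tH^1_x}$. The velocity is a gradient, and
$$
G:=\mu\operatorname{div}u-P=-\alpha(\alpha-\mu\Delta)^{-1}P,
$$
with $G=-\int P$ if $\alpha=0$. Since $\nabla G=\alpha u$, the pressure is bounded in $L^2_{t,x}$ on bounded time intervals.

The kernels giving $u$, $G$ and $\nabla G$ are $O(|x|^{1-d})$. Thus $\|u\|_\infty+\|G\|_{C^1}\le C\|P\|_\infty^{1-1/d}$. The maximum $\rho_*$ of the density then satisfies
$$
\rho_*'\le-c\rho_*^{1+\gamma}+C\rho_*^{1+\gamma(1-1/d)},
$$
so that $\rho_*^\gamma\le C(1+1/t)$. Therefore (5) holds with $\nu=\mu$ and any $1<p_1<d/(d-1)$. The constant $A$ depends on the datum only through its energy.

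The logarithmic inequality of [15] gives $\frac d{dt}\|\nabla\rho\|_{2d}\le C(1+\|\nabla\rho\|_{2d})\log(e+\|\nabla\rho\|_{2d})$, with $C$ depending on the datum. Smooth solutions are thus global, and they depend continuously on smooth data.

### 4.2. Compactness and a criterion for non-uniqueness

We say that smooth data $\rho_0^N$ *approximate* $\rho_0$ if:

- they are bounded in some $L^p$ with $p>\gamma$, and bounded below by a positive constant;
- they are uniformly bounded outside each neighbourhood of $0$;
- they converge to $\rho_0$ locally uniformly outside a closed null set $\mathcal N$.

**Proposition 1.** *Along a subsequence, the corresponding solutions converge to a regular solution $(\rho,u)$, and their flows converge uniformly on bounded time intervals to a flow $X$ of $u$. For $a\ne0$, $X(\cdot,a)$ is the only integral curve of $u$ starting at $a$. If the data are uniformly bounded, the limit is a controlled flow.*

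*Proof.* Up to time $t_0$, particles move by at most $M(t_0)$. After $t_0>0$, the log-Lipschitz norms of the $u^N$ are bounded in $L^{p_1}_t$, by (4), (5) and (7). Hence the flows and their inverses are equicontinuous, and we may assume that they converge uniformly.

Along trajectories, $\dot\rho=-\rho(q(\rho)+G/\nu(\rho))$, and $G$ is bounded in $L^{p_1}_tC^{1/4}_x$. By (7) and Gronwall's lemma, the functions $\rho^N(t,X^N(t,a))$ are locally equicontinuous for $a\notin\mathcal N$. After a further extraction, $\rho^N$ converges locally uniformly outside the set $\{(t,X(t,a)):a\in\mathcal N\}$.

The time sections of this set are null, because the Jacobians are at most $C\rho_0^N$. With (7), we get $\rho\in C_tL^{p'}_x$ and $\rho^N(t)\to\rho(t)$ in $L^{p'}$ for all $p'<p$.

It follows that $u^N$ and $G^N$ converge in $L^1_tL^\infty_x$, and that $u^N$ converges in $L^2_tH^1_x$ away from $t=0$. We can pass to the limit in (1), in the equations along trajectories, and in the energy equality on $[t_0,t]$. Then let $t_0\to0$.

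Finally, let $a\ne0$. By (7), the densities are uniformly bounded near $a$ for a short time. There $u^N$, its divergence and its curl are $O(1+m^N)$. So $u$ is log-Lipschitz near $a$, with a norm integrable in time. Osgood's lemma gives uniqueness of the integral curve. ∎

**Proposition 2.** *Let $\rho_0^{N,+}$ and $\rho_0^{N,-}$ approximate $\rho_0$. Suppose there are labels $a,a'\ne0$, a time $t_*$ and numbers $o^-<o^+$ such that*
$$
\mathcal O=e_1\cdot\big(X(t_*,a)-X(t_*,a')\big)
$$
*is at least $o^+$ for the first sequence and at most $o^-$ for the second. Then a continuum of regular solutions start from $\rho_0$.*

*Proof.* Fix $o\in[o^-,o^+]$. By continuity, some convex combination of $\rho_0^{N,+}$ and $\rho_0^{N,-}$ has $\mathcal O=o$. Proposition 1 gives a limit solution with $\mathcal O=o$. It also shows that $\mathcal O$ is determined by $u$. Different values of $o$ therefore give different solutions. ∎

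### 4.3. Construction for a non-monotone law

We prove (i), using only (5) and continuous dependence on smooth data. Increasing $s$, assume $H^s\subset L^{20\gamma}$. The parameters are chosen in the order
$$
h,\quad \varepsilon,\quad n,\quad\beta,\quad\theta,\quad j_0.
$$
The integers $n,j_0$ are large and the others are small. The number $h$ depends only on $d$.

**The law.** Put $L=\varepsilon^{-d}$. Choose $\varphi\in C_c^\infty(-1,1)$, nonnegative and of integral one, and set
$$
f(\sigma)=\frac\beta\sigma+(1-\beta\gamma)\log L\,\sum_{j\in\mathbb Z}\frac1{\beta\tau_j}\,\varphi\Big(\frac{\sigma-\tau_j}{\beta\tau_j}\Big).
$$
A particle hardly expands until its clock reaches a *burst zone* $|\sigma-\tau_j|<\beta\tau_j$. It then expands by a factor close to $L$. Everywhere, $f\le C_\beta/\sigma$.

**The datum.** For $k=nj+i$ with $0\le i<n$, call $j$ the *level* of $k$. Define
$$
R_k=h^k,\qquad t_k=\tau_j\Big(\frac12-\frac i{4n}\Big),\qquad \sigma_k=\tau_j-t_k+\frac{\tau_j}{8n}\in\Big(\frac{\tau_j}2,\frac{3\tau_j}4\Big).
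$$
Let $a_k=(2^{d/2}-1)^{1/d}R_{k+2}\,e_d$, so that $\Phi(a_k/R_{k+2})=\sqrt2\,e_d$. Let $\chi$ be smooth, with $1_{B_1}\le\chi\le1_{B_{1+\theta}}$. With $k_0=nj_0$, put
$$
\rho_0=\bar\rho+\sum_{k\ge k_0}\big(F(\sigma_k)-\bar\rho\big)\,\chi\Big(\frac{x-a_k}{\varepsilon R_k}\Big).
$$
The supports are disjoint. We call $B(a_k,\varepsilon R_k)$ the *seed* $k$, and the surrounding transition layer its *shell*.

The $k$-th term has $H^s$ norm at most $CL^{k/n}h^{k(d/2-s)}$, with $C$ independent of $k$. For $n$ large the series converges, and its sum tends to zero as $j_0\to\infty$.

For a unit vector $\xi\perp e_d$, define the smooth datum $\rho_0^{N,\xi}$ by keeping the terms $k\le N$ and moving the last two centres to
$$
a_N=R_{N+1}\frac{e_d+\xi}{\sqrt2},\qquad a_{N-1}=\sqrt2\,R_{N+1}e_d.
$$
These data approximate $\rho_0$. We now study their flows.

**First step: one seed acts at a time.** On the window $[t_{k+1},t_k]$, let $\pi_t$ be the image under $X(t)$ of the uniform probability on seed $k$. Set
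$$
V(t)=\omega(\varepsilon R_k)^d\frac{F(\sigma_k)}{F(\sigma_k+t)},\qquad S=V'\pi_t.
$$
Before $t_{N+1}$, set $S=0$. By (6), $\pi_t\le(1+C_\beta M)/V$. During the window, $r_t$ grows from at most $2\varepsilon R_k$ to $R_k(1+O(\beta\log L))$.

We claim that
$$
\int_0^{t_k}\operatorname{osc}_{R_{k-1}}w\,dt\le\varepsilon R_k\qquad(k_0\le k\le N). \tag{9}
$$
Let $j$ be the level of $k$, so $t_k\le\tau_j/2$ and $R_k\ge h^{n(j+1)}$. By (6), the image of a seed of level $i$ has measure at most $\ell_i(t)^d$, where
$$
\ell_i(t)=C_Lh^{ni}(1+t/\tau_i)^{1/(\gamma d)}.
$$
The image of its shell has measure at most $\theta\ell_i^d$. Consider
$$
\Xi(\theta)=n\sum_{i\in\mathbb Z}\int_0^{\tau_j}\log\Big(1+\frac{\theta^{1/d}\ell_i(t)}{h^{n(j+1)}}\Big)\frac{dt}{\tau_i+t},
$$
which does not depend on $j$ or $\beta$. The integrals are at most
$$
L^{-\gamma(j-i)}\log\big(1+C_L\theta^{1/d}h^{-n(j-i+1)}\big)\quad(i\le j),\qquad
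C_L\theta^{1/d}h^{-n}(L^{1/d}h^n)^{i-j}\quad(i>j).
$$
For $n$ large, $\Xi(1)<\infty$ and $\Xi(\theta)\to0$ as $\theta\to0$. We split the source in (8) into four parts and apply (4) to each.

*Seeds that burst again.* Take $j_0$ so large that the relative error in (6) is below $\beta$. The first burst of each seed then lies inside its own window. If a seed of level $i$ enters another burst zone, around $\tau_l$, before time $\tau_j/2$, then $j<l<i$. This burst lasts at most $C\beta\tau_l$, at a rate at most $C\log L/(\beta\tau_l)$. The total contribution is at most
$$
C_Ln\sum_{i\ge j+2}\ \sum_{j<l<i}h^{ni}L^{(i-l)/d}\le C_Lnh^nR_k.
$$

*Seeds outside their windows and outside burst zones.* Their rate is at most $C\beta/(\tau_i+t)$. They contribute at most $C\beta\,\Xi(1)R_{k-1}$.

*Shells.* Their initial clocks are at least $\tau_i/2$, so their rate is at most $C_\beta/(\tau_i+t)$. They contribute at most $C_\beta\,\Xi(\theta)R_{k-1}$.

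*Seeds in their own windows.* For a seed of level $i$, (6) gives $|q(\rho)-S|\le C_\beta M/\tau_i$. Summing over the windows gives at most $C_\beta M(\tau_j)R_k$.

Choosing $n,\beta,\theta,j_0$ in turn makes these four terms and the remainder small. This proves (9).

By Lemma 1, $\int_0^{t_k}\|U\|_\infty\le CR_k$. Since $h$ is small, a continuity argument now gives:

$$
\text{up to time }t_k,\text{ the particles of seed }k\text{ satisfy }|Y|\le CR_k\text{ and have defect at most }\varepsilon R_k. \tag{10}
$$

**Second step: the cascade.** Define
$$
x_k=\frac{Y(t_{k+1},a_k)}{R_{k+1}},\qquad y_k=\frac{Y(t_{k+1},a_{k-1})}{R_{k+1}}.
$$
We prove by downward induction, for $k_0<k\le N$, that
$$
\big||x_k|-1\big|+|y_k-\sqrt2e_d|\le C_1h,\qquad |x_k\cdot e_d-1/\sqrt2|\le\sqrt h, \tag{11}
$$
with $C_1=C_1(d)$. We prove at the same time that Lemma 2 applies in window $k$, with unit of length $R_k$ and centre $c=hx_k$. For $k=N$, both statements follow from (10).

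To apply Lemma 2 in window $k$, it only remains to bound the diameter of seed $k$ at time $t_{k+1}$. In a window $l\ge k+3$, this seed stays outside $B(0,R_{k+2}/2)$, while the source lies in $B(0,CR_l)$. The time integrals of the corresponding Lipschitz constants of $U$ sum to at most $C\sum_l(R_l/R_{k+2})^d\le1$. Thus the diameter at time $t_{k+3}$ is at most $C\varepsilon R_k$.

In windows $k+2$ and $k+1$, when they are present, we use the second estimate of Lemma 2. In the units of these windows, the centre of seed $k$ starts at distance at least $1/2$ and $0.9h$, respectively, from $c$. The second bound follows from (11) at index $k+1$. Since $\varpi_h$ does not depend on $\varepsilon$, for $\varepsilon$ small the whole seed starts outside $B(c,h/2)$ both times. Its final diameter is at most $\eta(h)R_k$, as required.

Now apply the first estimate of Lemma 2 in window $k$. By (10), $Y(t_{k+1},a_{k-2})=a_{k-2}+O(hR_k)$. We obtain
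$$
x_{k-1}=\frac{y_k-x_k}{|y_k-x_k|}+O(h),\qquad y_{k-1}=\sqrt2e_d+O(h), \tag{12}
$$
with constants independent of $C_1$. This gives the first bound in (11).

If $x$ is a unit vector with $x\cdot e_d=v$, the last coordinate of the direction of $\sqrt2e_d-x$ is
$$
\psi(v)=\frac{\sqrt2-v}{(3-2\sqrt2\,v)^{1/2}}.
$$
We have $\psi(1/\sqrt2)=1/\sqrt2$ and $\psi'(1/\sqrt2)=0$. Hence $|x_{k-1}\cdot e_d-1/\sqrt2|\le C(1+C_1)h\le\sqrt h$. The induction is complete.

**Conclusion.** The projection of $x_k-y_k$ on $e_d^\perp$ has length at least $1/2$. Let $\zeta_k(\xi)$ be its direction. It does not involve $z$, so it is continuous in $\xi$. We have $|\zeta_N-\xi|<1$, and (11)–(12) give $|\zeta_{k-1}+\zeta_k|<1$.

Thus $\zeta_{k_0+1}$ is homotopic to $\pm\mathrm{id}$ on $\mathbb S^{d-2}$, and is onto. For $d=2$ it equals $\pm\mathrm{id}$. Choose $\xi^\pm$ with $\zeta_{k_0+1}(\xi^\pm)=\pm e_1$. Proposition 2 applies with
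$$
a=a_{k_0+1},\qquad a'=a_{k_0},\qquad t_*=t_{k_0+2},\qquad o^\pm=\pm R_{k_0+2}/2.
$$
This proves (i). ∎

### 4.4. Construction for an increasing law

With an increasing law, denser particles always expand faster. A seed can no longer wait, and the sign must be transferred to a larger volume than the one that carries it. We record the sign in a finely striped set. We then stretch this set into a needle and bend the needle so that all the stripes move to the same side.

Let $1<\gamma\le2$ and $T=\log L$. All choices made before $j_0$ will be uniform in $\gamma$.

**The law and the datum.** Put $\beta=e^{-T}$ and $f_j=T/(\tau_j-\tau_{j+1})$. By smoothing and normalizing a decreasing step function, choose a profile with
$$
f'<0,\qquad f=f_j(1+O(\beta))\quad\text{on }[(1-\beta)\tau_{j+1},(1-2\beta)\tau_j].
$$
Then $P=\mu q$ satisfies (2) and (3).

Below we choose bounded sets with null boundaries,
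$$
A_1\supset A_2\supset A_3\supset B_{2R}\supset A_4,\qquad A_4\cap B_1=\emptyset,\qquad |A_4|\ge2\omega,
$$
and times $0=T_0<T_1<T_2$, all independent of $T$. Constants depending on them are written $C_*$. Set
$$
T_3=T-\log\frac{|A_3|}{|A_4|},\qquad T_4=T,\qquad \Lambda^d=\frac{e^T|A_4|}\omega,\qquad R_j=\Lambda^{-j}.
$$
For $T$ large, $O:=A_1/\Lambda\subset B_1$.

For $j\ge j_0$, *level* $j$ is the set $R_j(A_1\setminus O)$. We give its label $R_ja$ the initial clock $\tau_j-T_i/f_j$, where $i$ is the largest index with $a\in A_i$. Outside all levels, $\rho_0=\bar\rho$. The density on level $j$ is at most $L^{j+1}$. Hence $\rho_0-\bar\rho$ tends to zero in $L^p$ as $j_0\to\infty$, provided that
$$
p<1+T^{-1}\log(|A_4|/\omega). \tag{13}
$$
Once $T$ is fixed, let $\gamma_0$ be the minimum of $2$ and the right side of (13).

The truncated data $\rho_0^{N,\pm}$ keep the levels $j\le N$, with one change at level $N$. There $O$ is replaced by the ball of centre $\pm e_2/2$ and volume $2\omega e^{-T}$. The set $R_NO$ is called level $N+1$ and receives the clock $\tau_{N+2}$.

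These data are bounded. By mollification and Proposition 1 they generate controlled flows, which we now study.

**First step: reduction to patches.** *Period* $j$ is the interval $[\tau_{j+1},\tau_j]$, with rescaled time $f_j(t-\tau_{j+1})\in[0,T]$. During the rescaled interval $(T_{i-1},T_i)$, call the labels in $R_j(A_i\cup O)$ *active*. In period $N+1$, only the small ball is active. Let $S$ be $f_j$ times the indicator of the image of the active labels, and let $S=0$ before period $N+1$.

Take $j_0$ so large that the relative error in (6) is much smaller than $\beta$. In period $j$, active particles have rate $f_j(1+O(\beta))$, and inactive ones have rate at most $2f_{j-1}$. The only exceptions occur in four time intervals of length $O(\beta\tau_j)$, where the rate is at most $2f_j$. Therefore
$$
\int_{\tau_{j+1}}^{\tau_j}\ \sup_{\text{levels}\,\ge j}|q(\rho)-S|\,dt\le CTe^{-T}. \tag{14}
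$$

Before its own period, level $l$ has rate at most $2f_l$ and volume at most $C_*R_l^d$. In period $j\le l$, its volume is at most $C_*R_l^dL^{l+1-j}$, by (6). So the levels $l\ge j$ together occupy a volume at most $C_*R_{j-1}^d$ in period $j$.

Using (4) and (14) in (8), we obtain
$$
\int_0^{\tau_j}\sup_{r\ge R_j}\frac{\operatorname{osc}_rw}{r}\,dt
\le CTe^{-T}\sum_{i\ge j}\log\Big(1+\frac{C_*R_{i-1}}{R_j}\Big)
+CT\sum_{l<j}e^{-T(j-l)}\log\Big(1+\frac{C_*R_l}{R_j}\Big)+o(1),
$$
where the last term is the remainder. The first two terms are at most $C_*T^2e^{-T}$. Thus, for $T$ and then $j_0$ large,
$$
\int_0^{\tau_j}\sup_{r\ge R_j}\frac{\operatorname{osc}_rw}{r}\,dt\le e^{-T/2}. \tag{15}
$$

We say that period $j$ *emits the sign* $\pm$ if the following holds in the moving frame, with unit of length $R_{j-1}$. During that period $S$ is supported in $B_{C_0}$, and
$$
\int\|U\|_\infty dt\le C_0,\qquad \Big|\iint S-2\omega\Big|\le\frac{C_0}{|A_4|},\qquad |Q|\le C_0,\qquad \pm Q_2\ge c_0, \tag{16}
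$$
where $Q=\iint yS\,dy\,dt$. The constants $c_0,C_0$ depend only on $d$ and come from the last step below.

Period $N+1$ emits the sign of the datum. Indeed, Lemma 1 confines its source. Its barycentre is conserved up to the errors (14)–(15), because $K$ is odd. So $Q$ is close to $\pm\omega e_2$.

Assume now that periods $N+1,\dots,j+1$ emit the sign $\pm$. We show that period $j$ does too. From here on we use the unit $R_j$ and the rescaled time of period $j$, and write $Y_t(a)$ for positions.

**Second step: recording the sign.** By (15) and (16), for all labels under consideration,
$$
|Y_0(a)-a|\le\frac C{1+|a|}+Ce^{-T/2}(1+|a|). \tag{17}
$$
Also $|Y_0(O)|\le3\omega$ when $|A_4|$ and $T$ are large. On $A_1\setminus O$, the Jacobian of $Y_0$ is $1+O(Te^{-T})$.

For $|a|$ comparable to a large number $R$, Taylor expansion of $K$ gives
$$
Y_0(a)=\Psi(a)-\nabla K(a)Q+O\big(R^{-d-1}+R^{1-d}/|A_4|\big)+o(1). \tag{18}
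$$
Here $\Psi(a)=a+2\omega K(a)$, and $Q$ is the moment emitted by period $j+1$. The term $o(1)$ contains the earlier periods and $w$, and tends to zero as $T\to\infty$.

With $n=a/|a|$, we have
$$
-e_1\cdot\nabla K(a)Q=\frac{d\,n_1(n\cdot Q)-Q_1}{d\omega|a|^d}.
$$
At $n^*=(d^{-1/2},(1-1/d)^{1/2},0,\dots,0)$ the numerator equals $\sqrt{d-1}\,Q_2$. So there are $h_1,\kappa\in(0,1/4)$ and $C_2$, depending only on $d$, such that this expression lies in $\pm[2\kappa b,b/2]$ on $B(Rn^*,h_1R)$, where $b=C_2R^{-d}$. Define
$$
A_4=\{a\in B(Rn^*,h_1R):\ \operatorname{dist}(\Psi_1(a),4b\mathbb Z)<\kappa b/2\}.
$$
Then $|A_4|\ge c(d)R^d$, so the $O$-term in (18) is $O(R^{-d-1})$. Fix $R$ large, depending only on $d$. For $T$ large we obtain
$$
e_1\cdot Y_0(a)\in4b\mathbb Z\pm[\kappa b/2,\,3b/2]\qquad(a\in A_4). \tag{19}
$$
Thus the square wave $g(x_1)=\operatorname{sign}\sin(\pi x_1/2b)$ takes the value $\pm1$ on all of $Y_0(A_4)$.

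**Third step: choice of the other sets.** Write $x=(x_1,x')$. For $\varrho\ll\kappa b$, consider the tube
$$
\Omega=\{|x_1|<20R,\ |x'+\tfrac\varrho2g(x_1)e_2|<\varrho\},\qquad v=K*1_\Omega.
$$
It contains the straight cylinder of radius $\varrho/2$. Integrating the kernel in $x_1$ shows that the transverse part of $v$ satisfies $|v'|\le C_3\varrho$, with $C_3=C_3(d)$.

Comparison with an infinite cylinder gives
$$
v_2(x_1,0)=\frac{g(x_1)\varrho}{2(d-1)}+o(\varrho)
$$
for $|x_1|\le3R$ with $\operatorname{dist}(x_1,2b\mathbb Z)\ge\kappa b/2$. Fix $\varrho$ so that $gv_2\ge\varrho/(2d)$ at these points.

The patch flow of $\Omega$ satisfies $Z_t=\mathrm{id}+tv+o(t)$ uniformly. Fix a small $t_2>0$, and let $\mathcal E$ be the centred ellipsoid with semi-axes $(10R,a_*,\dots,a_*)$, where $a_*=8C_3\varrho t_2$. Then
$$
Z_{t_2}^{-1}(\overline{\mathcal E})\subset\Omega,\qquad Z_{t_2}([-3R,3R]e_1)\subset\tfrac12\mathcal E.
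$$
At the points just considered,
$$
g(x_1)\,e_2\cdot Z_{t_2}(x_1,0)\ge c_1a_*,\qquad c_1=\frac1{32dC_3}. \tag{20}
$$

Next let $D=\operatorname{diag}(1,\vartheta,\dots,\vartheta)$, with $\vartheta$ small. Let $\mathcal E_1$ have semi-axes $(\vartheta/2,1,\dots,1)$. By Lemma 3(b), at some time $T_1$ its patch flow equals $\lambda_1D$ on $\mathcal E_1$, with $\lambda_1>0$. For $\Gamma$ large, put
$$
A_1=\Gamma\mathcal E_1,\qquad A_2=D^{-1}\Omega,\qquad A_3=D^{-1}Z_{t_2}^{-1}\mathcal E,\qquad T_2=T_1+t_2.
$$
The required inclusions hold for $\vartheta$ small and then $\Gamma$ large.

**Fourth step: transmission.** Now $o(1)$ refers to the limit $T\to\infty$, then $\Gamma\to\infty$, then $\vartheta\to0$. It is uniform over all flows satisfying the preceding estimates. By (14), active volumes grow like $e^t(1+O(Te^{-T}))$.

*Stretching, $0<t<T_1$.* Apply Lemma 3(a) at scale $\Gamma$, using (15) and (17). The active region differs from the evolving ellipsoid by a set of measure $o(\Gamma^d)$. Since $Y_t$ is a homeomorphism close to the linear flow, both regions contain a ball $B(0,c(\vartheta)\Gamma)$.

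On half of this ball, $\nabla U$ therefore differs from the gradient of the linear field by a quantity tending to zero as $T\to\infty$ and then $\Gamma\to\infty$. Subtracting the trajectory of one particle, we get
$$
Y_{T_1}(a)=c+\lambda_1\big(DY_0(a)+o(1)\big)\qquad(a\in A_2),
$$
for some $|c|\le C_*$.

Use the coordinate $y=(Y-c)/\lambda_1$. By (17), the position of the label $D^{-1}x$ is bounded for $x\in\Omega$ and tends to $x$ if $x'\ne0$. This map has Jacobian $1+o(1)$ outside $DO$, and the image of $DO$ has measure $O(\vartheta^{d-1})$.

The indicators of the images of $A_2$ and $A_3$ thus converge weakly to those of $\Omega$ and $Z_{t_2}^{-1}\mathcal E$. The limits are indicators, so the convergence holds in $L^1$. The particles of $A_4$ are within $o(1)$ of points of the axis satisfying (19).

*Bending, $T_1<t<T_2$.* By Lemma 3(a), the flow converges to $Z$. At time $T_2$ the image of $A_3$ is bounded and $o(1)$-close to $\mathcal E$ in measure. By (20), the particles of $A_4$ lie within $o(1)$ of
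$$
\tfrac12\mathcal E\cap\{\pm y_2\ge c_1a_*\}.
$$

*Rounding, $T_2<t<T_3$.* Let $\omega r_t^d$ be $e^{t-T_2}$ times the volume of the image of $A_3$ at time $T_2$. Fix a large $t_3$. By Lemma 3, at time $T_2+t_3$ the particles of $A_4$ satisfy
$$
|y|/r_t\le\tfrac23+o(1),\qquad \pm y_2/r_t\ge\tfrac34c_1-o(1).
$$

For later times apply Lemma 1 to the transported uniform probability on this image. By (14), (15) and the confinement in that lemma, the defects up to time $t$ are at most $C_*e^{-T/2}r_t$. As long as $|y|<r_t$, the field $\bar U$ leaves $y/r_t$ constant. The total variation of $y/r_t$ after time $T_2+t_3$ is therefore at most
$$
C(\Omega,\mathcal E)\,e^{-t_3/(2d^2)}+C_*Te^{-T/(4d)}.
$$
Choosing $t_3$ large before taking the limits, we conclude that
$$
|y|\le r_{T_3},\qquad \pm y_2\ge\tfrac12c_1r_{T_3}\qquad\text{on }A_4\text{ at time }T_3. \tag{21}
$$

Since $|A_3|\to\infty$, the definition of $T_3$ gives $\lambda_1r_{T_3}=\Lambda(1+o(1))$. Lemma 1 also confines the source to $B(0,C\Lambda)$ and makes it asymptotically round. So, with unit of length $\Lambda$, the interval $[0,T_3]$ contributes $\omega+o(1)$ to $\iint S$ and $o(1)$ to $Q$.

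*Emission, $T_3<t<T$.* Keep the unit $\Lambda$. Only $A_4\cup O$ is now active, and $O$ accounts for a fraction $O(1/|A_4|)$ of its volume. By (21), the barycentre has second coordinate of sign $\pm$ and size at least $c_1/3$, because $R$ is large.

The barycentre is conserved up to $o(1)$, since $K$ is odd. The source stays in $B_C$ by Lemma 1. The volume produced is $\omega+O(1/|A_4|)+o(1)$. Hence (16) holds with $c_0=\omega c_1/4$ and a constant $C_0$ depending only on $d$. This closes the induction.

**Conclusion.** We now know that (17) and (18) hold at the start of period $j_0$, with the sign of the datum. Choose $a\in A_4$ and $|a'|=e^{T/4}$. For $T$ large,
$$
\pm\Big(e_1\cdot(Y_0(a)-Y_0(a'))-\Psi_1(a)+a_1'\Big)\ge\kappa b/2.
$$
The flows of the chosen mollifications of $\rho_0^{N,\pm}$ converge uniformly. Sufficiently fine ones therefore satisfy the same bound with $\kappa b/4$. They approximate $\rho_0$ as $N\to\infty$, by (13). Proposition 2 proves (ii). ∎

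## 5. The compressible Navier–Stokes equations

Consider on $\mathbb T^d$, $d\in\{2,3\}$, the system
$$
\begin{aligned}
&\partial_t\rho+\operatorname{div}(\rho u)=0,\\
&\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)-\mu\Delta u-\nabla\big((\lambda+\mu)\operatorname{div}u\big)+\nabla P(\rho)=0.
\end{aligned} \tag{22}
$$

**Theorem 2.** *Let $\gamma>1$, $s<d/2$ and $\mu>0$. The coefficients can be chosen in either of the following ways:*

*(a) $\lambda$ is any given constant with $2\mu+d\lambda>0$, and $P$ is a suitable law satisfying (2);*

*(b) $P=\rho^\gamma$, and $\lambda(\rho)\ge0$ is a suitable smooth function with $\lambda$ and $\rho\lambda'$ bounded.*

*With this choice, let $\bar\rho>0$ and $u_0$ be smooth. There are $T_*>0$ and a density $\rho_0$, arbitrarily close to $\bar\rho$ in $H^s$, such that (22) has a continuum of weak solutions on $[0,T_*]$ with data $(\rho_0,u_0)$. They satisfy the energy equality and*
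$$
\rho\in C_tL^\gamma_x,\qquad 0<c\le\rho\le Ct^{-1/\gamma},\qquad u\in L^\infty_tH^1_x\cap L^2_tW^{1,5}_x,\qquad \partial_tu\in L^2_{t,x}.
$$

One may take $u_0=0$. The velocities lie in the Serrin class $L^2_tL^\infty_x$. In case (a), if $\gamma>3d/(d+2)$, the existence theorem of [2] continues each solution globally.

*Proof.* Take $q$ from §4.3 and write $\nu=2\mu+\lambda$. In case (a), set $P=\nu q$. In case (b), set $\nu=\rho^\gamma/(c\,q(\rho))$, with $c$ so small that $\nu\ge2\mu$. The factor $c$ in the rate $P/\nu$ only changes the unit of time in §4.3.

It remains to prove (5) on a uniform time interval, for smooth data bounded below and bounded in $L^{20\gamma}$, and to pass to the limit. We use Hoff's estimates on the material derivative [12].

Put $G=\nu\operatorname{div}u-P$, $\Pi=1+\rho^\gamma$ and $I=\int\rho|\dot u|^2$. Work on an interval in $[0,1]$ on which the classical solution [13] exists and $\int\|G\|_\infty\le1$. The proof of (7) gives $\rho\ge c$ and $\|\rho\|_{20\gamma}\le C$ there.

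The momentum equation reads $\rho\dot u=\nabla G+\mu\operatorname{div}(\nabla u-\nabla u^T)$. Hence
$$
\|\nabla G\|_r+\|\nabla\operatorname{curl}u\|_r\le C_r\|\rho\dot u\|_r\qquad(1<r<\infty). \tag{23}
$$
Since $W^{1,15/8}\subset L^5$ and $\|\rho\dot u\|_{15/8}\le\|\rho\|_{15}^{1/2}I^{1/2}$, we get
$$
\|\nabla u\|_5\le C(1+\|\nabla u\|_2+I^{1/2}). \tag{24}
$$

Let $W=\frac\mu2|\nabla u|^2+\frac{\lambda+\mu}2(\operatorname{div}u)^2-P\operatorname{div}u$. Testing the momentum equation with $\dot u$ gives
$$
\frac d{dt}\int W+I\le C\int(|\nabla u|+\Pi)^3.
$$
For a suitable constant $C$, the quantity $J=C+\int W$ is comparable to $1+\|\nabla u\|_2^2$. Using $\|\nabla u\|_3^3\le\|\nabla u\|_2^{4/3}\|\nabla u\|_5^{5/3}$ and (24), we find $J'+I/2\le CJ^4$. So $J$ and $\int I\,dt$ are bounded up to a uniform time.

Next, write $\rho\dot u=\operatorname{div}\Sigma$, with $\Sigma=\mu\nabla u+((\lambda+\mu)\operatorname{div}u-P)\mathrm{Id}$. Applying $\partial_t+\operatorname{div}(u\,\cdot)$ gives
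$$
\rho\ddot u=\operatorname{div}\big(\dot\Sigma+\Sigma\operatorname{div}u-\Sigma\nabla u^T\big)
=\operatorname{div}\big(\mu\nabla\dot u+(\lambda+\mu)\operatorname{div}\dot u\,\mathrm{Id}+\mathcal R\big),
$$
where $|\mathcal R|\le C(|\nabla u|+\Pi)^2$. Testing with $\dot u$ and using (24) yields
$$
I'+\mu\|\nabla\dot u\|_2^2\le C(1+I^2).
$$
Multiply by $t$. Since $\int I\le C$, Gronwall's lemma bounds $tI$ and $\int t\|\dot u\|_{H^1}^2dt$.

By interpolation,
$$
\|\rho\dot u\|_4\le\|\rho\|_{20}\|\dot u\|_5\le C\|\dot u\|_2^{1/10}\|\dot u\|_{H^1}^{9/10}.
$$
Thus $t^{9/20}\|\rho\dot u\|_4$ is bounded in $L^2_t$. By (23) and Hölder's inequality,
$$
m_1:=1+\|G\|_{W^{1,4}}+\|\operatorname{curl}u\|_{W^{1,4}}
$$
is bounded in $L^{21/20}_t$. With (24), this proves (5). It also gives $\int_0^{T_*}\|G\|_\infty\le1/2$ for a uniform small $T_*$, which closes the continuity argument.

Each smooth solution reaches $T_*$. Indeed, its density is bounded above and below. From $\operatorname{div}u=(P+G)/\nu$ and the logarithmic inequality [15],
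$$
\|\nabla^2u\|_4\le Cm_1(1+\|\nabla\rho\|_4),\qquad \|\nabla u\|_\infty\le Cm_1\log(e+\|\nabla\rho\|_4),
$$
with $C$ now depending on the datum. The differentiated continuity equation bounds $\nabla\rho$ in $L^\infty_tL^4_x$, and hence $\nabla u$ in $L^1_tL^\infty_x$. The bound on $tI$ controls $u$ in $H^2$ for positive times. These bounds allow the classical solution to be continued.

Finally, $u^N$ is bounded in $L^\infty_tH^1_x\cap L^2_tW^{1,5}_x$, and $\partial_tu^N=\dot u^N-u^N\cdot\nabla u^N$ is bounded in $L^2_{t,x}$. So $u^N$ is compact in $C_tL^4_x\cap L^2_tL^\infty_x$. The arguments for $X$ and $\rho$ in Proposition 1 used only (5), and we can pass to the limit in (22).

For positive times the limit density is bounded. We may test the momentum equation with $u$ and renormalize the continuity equation with $H$. Continuity at $t=0$ then gives the energy equality. Section 4.3 and the argument of Proposition 2 finish the proof. ∎

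## 6. Appendix

**Proof of Lemma 1.** The bound on $U$ follows from (4), and gives the bound on the support. We may assume $c=0$ and $\eta\le1$. Since $K$ is odd,
$$
2\int y\cdot U\,d\pi_t=\frac{V'}{d\omega}\iint|x-y|^{2-d}\,d\pi_t\,d\pi_t.
$$
By the Riesz rearrangement inequality and the bathtub principle [14], the double integral is largest, under our density bound, for the uniform ball of volume $V/(1+\epsilon)$. For $d=2$ it is constant.

For $\bar\pi_t$, the left side is the derivative of $\int|y|^2d\bar\pi_t=dr_t^2/(d+2)$. Integrating in time and adding the defects, we obtain
$$
\int|y|^2d\pi_t\le\ell^2+(1+\epsilon)\int|y|^2d\bar\pi_t+C\delta r_t\le\int|y|^2d\bar\pi_t+C\eta r_t^2.
$$

The function $\pi_t-\bar\pi_t$ has mean zero. It is nonnegative outside $B_{r_t}$ and at most $\epsilon/V$ inside. Therefore
$$
\int\big||y|^2-r_t^2\big|\,|\pi_t-\bar\pi_t|\le C\eta r_t^2.
$$
The shell $||y|^2-r_t^2|\le\sqrt\eta\,r_t^2$ has measure at most $C\sqrt\eta\,V$. Splitting along it gives the $L^1$ estimate, and (4) gives the last one. ∎

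**Proof of Lemma 2.** Write $\eta=\eta(h)$ and take $c=0$. By Lemma 1,
$$
\int\|U-\bar U\|_\infty dt\le C\int_0^2(\eta/r)^{1/(2d)}dr\le C\eta^{1/(2d)}.
$$
The trajectory of $\bar U$ from $x$, $|x|\ge h/2$, is $(x/|x|)(|x|^d+r_t^d-r_{t_0}^d)^{1/d}$. On $\{|y|\ge h/4\}$, $\bar U$ has Lipschitz constant $Cr_t'/h$. Gronwall's lemma proves the first claim for $\eta$ small.

While $r_t\le c'h$, with $c'$ small, both paths stay at distance at least $h/4$ from the support of $\pi_t$. There $U$ has Lipschitz constant $C_hV'$. Afterwards $\|V'\pi_t\|_\infty\le C_hV'$, and (4) applies. In both cases
$$
|U(y)-U(\tilde y)|\le C_hV'\,|y-\tilde y|\log(2+1/|y-\tilde y|).
$$
Since $\int V'\le C$, Osgood's lemma proves the second claim. ∎

**Proof of Lemma 3.** (a) Let $\delta_n(t)=\sup|Z_t^n-Z_t|$, the supremum being taken on a large ball. By (4), the two convolution fields are, up to $o(1)$,
$$
e^t\int_{\Omega\cap\Omega_n}K(\cdot-Z_t^n(a))\,da\qquad\text{and}\qquad e^t\int_{\Omega\cap\Omega_n}K(\cdot-Z_t(a))\,da.
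$$
Both image measures have bounded densities. Splitting at distance $2\delta_n$ from the singularity bounds the difference by $C\delta_n\log(2+1/\delta_n)$. Together with (4), this gives
$$
\delta_n(t)\le o(1)+C\int_0^t\delta_n\log(2+1/\delta_n).
$$
Osgood's lemma concludes the proof.

(b) By Newton's theorem on homogeneous ellipsoids, $K*1_\Omega(x)=(\alpha_ix_i)_i$ in $\Omega$. The $\alpha_i$ are positive smooth functions of the semi-axes, with sum one. The equations $a_i'=\alpha_ia_i$ thus define the patch flow on $\Omega$ for all times. By Lemma 1, the ellipsoid $Z_t\Omega/r_t$ converges in measure to $B_1$. Its semi-axes therefore tend to one. ∎
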